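\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsfonts}

\begin{document}

\title{$Q$-voter model with independence on signed random graphs:\\
exact stability threshold of the paramagnetic state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stability threshold of the paramagnetic state of the $q$-voter model with independence on signed random regular graphs is determined without any closure approximation. For fixed $q$ and sufficiently large degree $K$, it is proved to be given by the zero of a convergent series, and it is evaluated in closed form with error $O(K^{-4})$. The approximate master equations, the most accurate theory of this model so far, are shown to err at order $K^{-3}$, and the pair approximation at order $K^{-2}$. For all $K$ and $q$, both the ferromagnetic instability and stationary ferromagnetic order are excluded if the fraction $r$ of antagonistic links obeys $(K-1)(1-2r)^2<1$. For any $r$, the overlap of two replicas relaxes exponentially if and only if the paramagnetic state is stable at the lower end of this interval. Finally, the critical line of the $O(K^3)$ approximate master equations is reduced exactly to a quadratic equation in $r$, whose coefficients follow from $O(K)$ equations.
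\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In the $q$-voter model with independence \cite{Castellano09,Nyczka12}, agents placed in the nodes of a network either adopt the unanimous opinion of $q$ randomly chosen neighbors or, with probability $p$, choose one of two opinions at random. Lowering $p$ drives a transition from a paramagnetic (PM) to a ferromagnetic (FM) state. On signed networks, where a fraction $r$ of the links is antagonistic, the transition moves to smaller $p$ and eventually disappears. For large $r$, Monte Carlo (MC) simulations give evidence of a weak spin-glass-like (SG-like) transition \cite{KG1}.

The model violates detailed balance, and on sparse networks its critical line has been obtained only by truncating the hierarchy of equations for correlations. This leads to the mean-field approximation (MFA), to various forms of the pair approximation (PA) \cite{Jedrzejewski17,KG1}, and to approximate master equations (AMEs) \cite{Gleeson11,Gleeson13}. Krawiecki and Gradowski \cite{KG2} extended the AMEs to signed networks. For random regular graphs (RRGs) of degree $K=10$, they found numerically that the AMEs agree with MC simulations even where the PA fails. Their system has $(K+1)(K+2)(K+3)/3$ nonlinear equations, must be solved anew for each $r$, and comes with no estimate of its error. Takiguchi and Hasegawa \cite{Takiguchi26} recently obtained steady states of AMEs analytically for rates linear in the number of active neighbors, but by means of a further closure.

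In this paper, the critical line of the model itself is determined, where the critical line means the limit of linear stability of the PM state. For large enough $K$, the full hierarchy is solved by a convergent series. This gives the explicit formula (\ref{main}), whose error is one order in $1/K$ smaller than that of the AMEs and two orders smaller than that of the PA. For arbitrary $K$ and $q$, exact restrictions on the phase diagram are derived, and the stability problem for the AMEs is reduced to a $2\times2$ determinant. No simulations are reported.

Several tools are borrowed. Reading the hierarchy as a branching and annihilating process is the duality method for spin systems \cite{Holley79,Liggett85}. Expansions in the inverse coordination number are familiar in equilibrium \cite{Georges91}. The gauge argument is due to Nishimori \cite{Nishimori81}, was extended to dynamics by Ozeki \cite{Ozeki95}, and is combined here with the information-percolation bound \cite{Abbe18,Polyanskiy18}.

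\section{The model}
\label{sec:model}

Spins $\sigma_j=\pm1$, $j=1,\ldots,N$, occupy the nodes of an RRG of degree $K\ge3$, and $2\le q\le K$. The links carry independent quenched signs $J_{ij}$, equal to $-1$ with probability $r$ and to $+1$ otherwise. Their mean is $\mu=1-2r$. The state of a link is $\tau_{ij}=J_{ij}\sigma_i\sigma_j$, and the link is called mismatched if $\tau_{ij}=-1$.

Each node $i$ is updated at the times of its own Poisson clock of unit rate. With probability $p$, $0<p<1$, the spin takes a random value. Otherwise $q$ distinct neighbors $j$ are drawn, and if all $J_{ij}\sigma_j$ are equal, $\sigma_i$ takes their common value. This continuous-time process is the one approximated by the AMEs. (The simulations in Ref.~\cite{KG2} use sweeps without repetition instead.)

A spin with $x$ mismatched links thus flips at the rate $f=p/2+(1-p)\binom xq/\binom Kq$. Expanding the product of the factors $(1-\tau_{ij})/2$ over the chosen neighbors gives $f=y\varphi$, where $y=p/2+2^{-q}(1-p)$ and
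\begin{equation}
\varphi=1+z\sum_{S\neq\emptyset}(-1)^{|S|}\pi_{|S|}\tau_S,\qquad
\pi_n=\frac{\binom qn}{\binom Kn},\qquad
z=\frac1{1+X},\qquad X=\frac{2^{q-1}p}{1-p}.
\label{rate}
\end{equation}
Here $S$ runs over sets of links attached to the node, and $\tau_S=\prod_{e\in S}\tau_e$. The variable $X$ is used below in place of $p=X/(X+2^{q-1})$.

\section{Theory}
\label{sec:theory}

\subsection{Linear response and gauge symmetry}
\label{sec:gauge}

Let the initial spins be independent with mean $m_0$, let $m(t)$ be the mean magnetization in the limit $N\to\infty$, and put
\begin{equation}
G(t)=\left.\frac{\partial m(t)}{\partial m_0}\right|_{m_0=0}.
\end{equation}
The PM state is called stable if $G$ decays exponentially, and unstable if $G$ is unbounded. In the MFA, PA and AMEs, the loss of linear stability gives the critical point of a second-order transition, or the lower end of the hysteresis loop of a first-order one.

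When the updates are traced back in time, each node brings in at most $q$ neighbors at unit rate. Hence $\sigma_0(t)$ depends on a finite random set of initial spins, of mean size at most $e^{qt}$. For $N\to\infty$ the RRG can therefore be replaced by the $K$-regular tree, and $G=\sum_j[\langle\sigma_0(t)\sigma_j(0)\rangle]_{av}$. Here $\langle\cdot\rangle$ is taken at $m_0=0$, and $[\cdot]_{av}$ is the average over the signs. The tree has $N_0=1$ and $N_d=K(K-1)^{d-1}$ nodes at distance $d\ge1$ from node $0$.

Let $\chi_d(t)=\langle\sigma_0(t)\sigma_j(0)\rangle$ for a node $j$ at distance $d$ on the \emph{unsigned} tree. It has the properties
\begin{equation}
\chi_d\ge0,\qquad \sum_dN_de^{\alpha d}\chi_d\le \exp(qe^{\alpha}t)\quad(\alpha\ge0),\qquad
Q(t)\equiv\sum_dN_d\chi_d^2\le1 .
\label{chi}
\end{equation}
Indeed, every update is a nondecreasing function of the spins, so $\chi_d$ is the probability that reversing $\sigma_j(0)$ reverses $\sigma_0(t)$. This gives the first property, and the backward tracing gives the second. The third is Bessel's inequality for the orthonormal variables $\sigma_j(0)$.

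Let $\gamma_j$ be the product of the signs along the path from $0$ to $j$. The gauge transformation $\sigma_j\to\gamma_j\sigma_j$ removes all signs from the tree and preserves the unbiased initial state. The response on the signed tree is thus $\gamma_j\chi_d$, and
\begin{equation}
G(t)=\sum_{d\ge0}N_d\,\mu^d\chi_d(t).
\label{G}
\end{equation}
Three consequences follow, valid for all $K$, $q$ and $p$.

(i.) $G$ is a nonincreasing function of $r$ for $0\le r\le1/2$, since $\chi_d\ge0$.

(ii.) There is neither an FM instability nor stationary FM order if
\begin{equation}
r_*<r<1-r_*,\qquad r_*=\frac12\left(1-\frac1{\sqrt{K-1}}\right).
\label{rstar}
\end{equation}
More precisely, with $\Xi=\sum_dN_d\mu^{2d}=(1+\mu^2)/[1-(K-1)\mu^2]$,
\begin{equation}
|G(t)|\le\sqrt\Xi,\qquad
\Big[\Big\langle\Big(\frac1N\sum_j\sigma_j\Big)^2\Big\rangle_{st}\Big]_{av}\le\sqrt{\Xi/N},
\label{bounds}
\end{equation}
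where $\langle\cdot\rangle_{st}$ refers to the stationary state on any $K$-regular graph with $N$ nodes.

The first bound is the Cauchy--Schwarz inequality applied to Eq.~(\ref{G}), together with $Q\le1$. For the second, let $\gamma_j=\pm1$ now be independent and unbiased, and put $Y_{ij}=\gamma_iJ_{ij}\gamma_j$. For $p>0$ the stationary state is unique, so $C_{ij}=\langle\sigma_i\sigma_j\rangle_{st}$ obeys $C_{ij}(J)=\gamma_i\gamma_jC_{ij}(Y)$. Averaging over $J$ and $\gamma$, and using $|C_{ij}|\le1$, gives
\[
[C_{ij}]_{av}^2\le \mathbb E\big[\mathbb E(\gamma_i\gamma_j|Y)^2\big].
\]
The information-percolation theorem \cite{Abbe18,Polyanskiy18} states that, on any finite graph, the right-hand side is at most the probability that $i$ and $j$ are connected in bond percolation with parameter $\mu^2$. At most $N_d$ paths of length $d$ start at $i$. Hence $\sum_j[C_{ij}]^2_{av}\le\Xi$, and the Cauchy--Schwarz inequality completes the proof.

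(iii.) Consider two replicas evolving independently on the same signed graph, from unbiased random initial states with overlap $Q_0$. The derivative of their overlap at time $t$ with respect to $Q_0$, at $Q_0=0$, is $\sum_j\langle\sigma_0(t)\sigma_j(0)\rangle^2=Q(t)$. It does not depend on $r$. Moreover, for every integer $n\ge1$,
\begin{equation}
\sqrt{Q(t)}\le G(t)\big|_{r=r_*}\le\sqrt{2nQ(t)}+e^{eqt-n}.
\label{QG}
\end{equation}
Both inequalities use $1\le N_d\mu^{2d}\le2$ at $r=r_*$. The left one then follows from $\chi_d\ge0$. The right one follows from the Cauchy--Schwarz inequality for $d<n$, and from Eq.~(\ref{chi}) with $\alpha=1$ for $d\ge n$. The choice $n=\lceil(eq+1)t\rceil$ shows that \emph{the overlap response decays exponentially, at any $r$, if and only if the PM state is stable at $r=r_*$.}

\subsection{Exact equation for the critical line}
\label{sec:exact}

Let $1/q\le\mu\le1$, which is the range where the MFA has a transition \cite{KG1}, and define
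\begin{equation}
\varepsilon=\frac1{(K-1)\mu},\qquad \beta=\frac{zq}{K\varepsilon}.
\end{equation}
Orient the unsigned tree so that every node has one parent and $K-1$ children. Let $\psi>0$ obey $\psi(\text{child})=\varepsilon\psi(\text{parent})$. For finite sets $A$ with an odd number of nodes, put
\begin{equation}
M_t(A)=\sum_j\psi(j)\Big\langle\sigma_j(0)\prod_{i\in A}\sigma_i(t)\Big\rangle,\qquad M_t(\{i\})=g(t)\psi(i).
\end{equation}
The sum of $\psi(j)/\psi(i)$ over the nodes at distance $d$ from $i$ lies between $\varepsilon^{-d}$ and $\varepsilon^{-d}/[1-(K-1)\varepsilon^2]$, while $\varepsilon^{-d}\le N_d\mu^d\le2\varepsilon^{-d}$. For large $K$, the ratio $g/G$ is thus bounded above and below by positive constants, and it suffices to study $g$.

Let $\partial S$ be the set of nodes incident to an odd number of links of $S$, and let $\oplus$ denote the symmetric difference. Since $\tau_S=\prod_{i\in\partial S}\sigma_i$, Eq.~(\ref{rate}) gives the exact hierarchy
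\begin{equation}
\frac{dM(A)}{dt}=-|A|M(A)+(TM)(A),\qquad
(TM)(A)=-z\sum_{i\in A}\ \sum_{\emptyset\ne S\text{ at }i}(-1)^{|S|}\pi_{|S|}M(A\oplus\partial S),
\label{hier}
\end{equation}
where time is measured in units of $1/(2y)$. A pair $(i,S)$ will be called a move. Extend $\psi$ by zero to sets with $|A|\ge3$. Let $(PM)(A)=M(A)/|A|$ for $|A|\ge3$, and $(PM)(A)=0$ for $|A|=1$. Define
\begin{equation}
M^*=\sum_{n\ge0}(PT)^n\psi,\qquad \Phi(p,r)=\frac{(TM^*)(\{i\})}{\psi(i)}-1 .
\label{Phi}
\end{equation}
The following is proved in Appendix A. \emph{There is $K_0(q)$ such that for $K\ge K_0(q)$ and $\beta\le3/2$ the series (\ref{Phi}) converges geometrically, with ratio at most $2/3$. The PM state is stable if $\Phi<0$ and unstable if $\Phi>0$.} For $\beta>3/2$ it is unstable (Appendix B). The exact critical line is therefore $\Phi(p,r)=0$.

The evaluation of $\Phi$ uses averages $\langle\cdot\rangle_\varepsilon$ over independent link states with mean $\varepsilon$,
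\begin{equation}
D_n\equiv\frac{\langle\varphi\,\tau_1\cdots\tau_n\rangle_\varepsilon}{\varepsilon^{n}}=z(X-X_n),\qquad
X_n=-(1-\varepsilon)^q\sum_{a=0}^n\frac{\binom na\binom{K-n}{q-a}}{\binom Kq}(-\varepsilon)^{-a}.
\label{Dn}
\end{equation}
Here $a$ counts how many of the $n$ links lead to the $q$ chosen neighbors. In particular,
\begin{equation}
X_1=(1-\varepsilon)^q\left[\frac{q(1+\varepsilon)}{K\varepsilon}-1\right].
\label{X1}
\end{equation}

\subsection{Approximate master equations and pair approximation}
\label{sec:AME}

In this subsection $K$ and $q$ are arbitrary. The AMEs of Ref.~\cite{KG2} can be written for the joint distribution of a spin $\sigma$ and the states $\tau_1,\ldots,\tau_K$ of its links, given their signs. In units of $y$, the transition $(\sigma,\tau)\to(-\sigma,-\tau)$ has rate $\varphi(\tau)$. A single $\tau_e$ is reversed at a rate $\omega(J_e,\sigma',\tau_e)$, where $\sigma'=J_e\sigma\tau_e$ is the neighboring spin. The closure identifies $\omega(J,\sigma,\tau)$ with the mean of $\varphi$, conditioned on the central spin being $\sigma$ and on a given link having sign $J$ and state $\tau$. These are the eight average rates of Ref.~\cite{KG2}. The variables used there are obtained by grouping configurations that differ by a permutation of the links.

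The PM solution does not depend on the signs or on $\sigma$. Write $\omega=W(1-\lambda\tau)/2$, $c_j=\langle\tau_1\cdots\tau_j\rangle$ and $\varphi_j=\langle\varphi\,\tau_1\cdots\tau_j\rangle$. By Eq.~(\ref{rate}), the $\varphi_j$ are linear in the $c_j$. Stationarity means
\begin{equation}
[1-(-1)^j]\varphi_j+jW(c_j-\lambda c_{j-1})=0,\qquad j=1,\ldots,K,\qquad c_0=1.
\label{PM}
\end{equation}
The closure requires $2\varphi_0=W(1-\lambda c_1)$ and $2\varphi_1=W(c_1-\lambda)$. Together with Eq.~(\ref{PM}) for $j=1$, this gives $c_1=\lambda$ and
\begin{equation}
\varphi_1=0,\qquad W(1-\lambda^2)=2\varphi_0.
\label{PMsc}
\end{equation}

A bifurcation to a magnetized state requires a stationary perturbation that is odd in the spins. The rates then take the form $\omega=W[1-\lambda\tau-\sigma'(\alpha_1+\alpha_2\tau)]/2$, with small $\alpha_{1,2}(J)$. For a set $I$ of links put $u_I=\langle\sigma\tau_I\rangle$ and $(\varphi u)_I=\langle\varphi\,\sigma\tau_I\rangle$. To first order,
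\begin{equation}
[1+(-1)^{|I|}](\varphi u)_I+W\sum_{e\in I}(u_I-\lambda u_{I\setminus e})
=W\sum_{e\in I}J_e\left[\alpha_1(J_e)c_{|I|-1}+\alpha_2(J_e)c_{|I|}\right].
\label{lin}
\end{equation}
For given $\alpha_{1,2}$ the solution is unique, because the underlying Markov chain is irreducible. The closure makes $\varphi-\omega(J_e,\sigma,\tau_e)$ orthogonal to $\sigma$ and to $\sigma\tau_e$. Since $(\varphi u)_\emptyset=0$ by Eq.~(\ref{lin}), it reads
\begin{equation}
h(J_e)\equiv\begin{pmatrix}\alpha_1+\lambda\alpha_2\\ \lambda\alpha_1+\alpha_2\end{pmatrix}
=\begin{pmatrix}u_\emptyset-\lambda u_e\\ u_e-\lambda u_\emptyset-2(\varphi u)_e/W\end{pmatrix},
\label{out}
\end{equation}
where the last vector is averaged over the signs of the other links.

By linearity, it is enough to solve Eq.~(\ref{lin}) with a source $h$ on link $1$ only and with $J_1=1$. Then $u_I$ depends only on $|I|$ and on whether $1\in I$, which leaves $2K$ unknowns. Denote the resulting last vector in Eq.~(\ref{out}) by $\mathsf Uh$ for $e=1$, and by $\mathsf Vh/(K-1)$ for $e\neq1$. The $2\times2$ matrices $\mathsf U$ and $\mathsf V$ do not depend on $r$. Superposing the sources gives
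\[
h(J)=J\,\mathsf Uh(J)+\mathsf V\,[Jh(J)]_{av}.
\]
With $h(J)=h_0+Jh_1$, this becomes $h_1=\mathsf Uh_0$ and $h_0=\mathsf Uh_1+\mathsf V(\mu h_0+h_1)$. A nonzero solution exists if and only if
\begin{equation}
\det\left[1-\mathsf U^2-\mathsf V(\mu+\mathsf U)\right]=0 .
\label{det}
\end{equation}
This equation is at most quadratic in $r$ and involves no approximation beyond the AMEs. For a general degree distribution $P(k)$ with $k\ge q$, the same derivation applies. Equations (\ref{PM}) and (\ref{lin}) are then solved for each $k$, and $\varphi_0$, $\varphi_1$, $\mathsf U$, $\mathsf V$ in Eqs.~(\ref{PMsc}) and (\ref{det}) are averaged with the weights $kP(k)/\langle k\rangle$.

The heterogeneous PA of Ref.~\cite{KG2} treats the links as independent given $\sigma$, and keeps only the equations with $|I|\le1$. On RRGs the PM distribution is then a product with mean $\lambda$, and the perturbation multiplies it by $1+\sigma[u_\emptyset+\sum_e\xi_e(\tau_e-\lambda)]$. As $\varphi_1=0$, the equation for $I=\emptyset$ gives $u_\emptyset=\lambda\sum_e\xi_e$. For a source on link $1$ with first component $\eta$, the equations with $|I|=1$ give $\xi_1=\eta/(1-\lambda^2)$ and $\xi_e=0$ for $e\ne1$. Hence $\mathsf U_{11}=0$, $\mathsf V_{11}=(K-1)\lambda$, and the second columns of both matrices vanish. Equation (\ref{det}) reduces to $\lambda=\varepsilon$, and $\varphi_1=0$ yields
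\begin{equation}
X_{c,PA}=X_1 .
\label{PA}
\end{equation}
For $r=0$ this is the formula of Ref.~\cite{Jedrzejewski17}.

\section{Results}
\label{sec:results}

\subsection{The critical line and comparison with the approximations}

Fix $q\ge2$ and $0\le r<(q-1)/(2q)$. The evaluation of Eq.~(\ref{Phi}) in Appendix B gives the main result,
\begin{equation}
X_c=X_1+\binom q2\frac{X_1-X_3}{3(1+X_1)}\,\varepsilon^2\,(1+\kappa\varepsilon)+O(K^{-4}),
\qquad p_c=\frac{X_c}{X_c+2^{q-1}},
\label{main}
\end{equation}
\begin{equation}
\kappa=\frac{11}{9\mu}+\frac43-q+\frac\mu4\,(q^2-5q-2).
\label{kappa}
\end{equation}
Its precise meaning is as follows. There is a constant $C(q)$ such that, for all large $K$, the PM state is stable whenever $X$ exceeds the explicit part of Eq.~(\ref{main}) by more than $C(q)K^{-4}$. It is unstable whenever $X$ lies below that value by more than $C(q)K^{-4}$.

In Appendix C the AME condition (\ref{det}) is expanded to the same order. The result is Eq.~(\ref{main}) with $11/(9\mu)$ in Eq.~(\ref{kappa}) replaced by $1/\mu$. For $K\to\infty$, Eq.~(\ref{Dn}) gives $(X_1-X_3)/(1+X_1)\to-\Delta$, where
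\begin{equation}
\Delta=(q-1)(q-2)\mu^2-3(q-1)\mu+2 .
\end{equation}
The errors of the two approximations are therefore
\begin{align}
X_{c,PA}-X_c&=\frac{q(q-1)\Delta}{6\mu^2K^2}+O(K^{-3}),\label{errPA}\\
X_{c,AME}-X_c&=\frac{q(q-1)\Delta}{27\mu^4K^3}+O(K^{-4}).\label{errAME}
\end{align}
Thus the AMEs are exact through order $K^{-2}$. Unless $\Delta=0$, they are not exact at order $K^{-3}$, and their error is asymptotically that of the PA multiplied by $2/(9\mu^2K)$. It comes from the correlation between a spin, one of its neighbors, and a second neighbor lying in another direction, which extends beyond the neighborhood retained by the AMEs.

These formulas are asymptotic, but they agree with the trends reported for $K=10$ in Ref.~\cite{KG2}. For $q=4$, $\Delta$ is negative for $r\le0.36$, and the PA was found to underestimate $p_c$ slightly at large $r$. For $q=6$ and $q=8$, $\Delta=7$ and $\Delta=23$ at $r=0$, and the PA was found to overestimate $p_c$ strongly.

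\subsection{Networks with small degree of nodes}

When $K$ is comparable with $q$, Eq.~(\ref{main}) is not controlled, but Secs.~\ref{sec:gauge} and \ref{sec:AME} remain valid. For $K=10$, the $572$ nonlinear differential equations of Ref.~\cite{KG2} are replaced by $10$ linear equations (\ref{PM}), two scalar conditions (\ref{PMsc}), and $20$ linear equations (\ref{lin}). Once these are solved at a given $p$, Eq.~(\ref{det}) gives the critical $r$ directly.

Any part of an approximate FM critical line lying in the interval (\ref{rstar}) is an artifact. By Eqs.~(\ref{X1}) and (\ref{PA}), the PA line reaches $p=0$ at $\mu=(K-q)/[q(K-1)]$, so it enters this interval whenever $q>K/(1+\sqrt{K-1})$. For $K=10$, $q=4$ it extends to $r=5/12$, although $r_*=1/3$.

If the SG-like regime is defined dynamically, by the absence of exponential decay of $Q(t)$, then by Eq.~(\ref{QG}) its border does not depend on $r$. It coincides with the limit of stability of the PM state at $r_*$. Hence any theory of the FM line also predicts the SG-like line, by setting $\mu=1/\sqrt{K-1}$. For example, for $K=10$, $q=4$, Eq.~(\ref{PA}) gives the estimate $p=2/137$. It is not proved here that this regime occurs at $p>0$.

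\section{Summary and conclusions}
\label{sec:summary}

For the $q$-voter model with independence on signed RRGs of large degree, the limit of stability of the PM state was obtained as the zero of a convergent series. It was evaluated explicitly with error $O(K^{-4})$, and the leading errors of the AMEs and the PA, of orders $K^{-3}$ and $K^{-2}$, were found. For all degrees, FM order was excluded for $r_*<r<1-r_*$, the onset of slow relaxation of the replica overlap was tied to the stability of the PM state at $r_*$, and the critical line of the AMEs was reduced to a quadratic equation.

The proof of convergence requires degrees far above $K=10$. For $K$ comparable with $q$, the quantitative prediction therefore still rests on the AMEs, in the form (\ref{det}). The order of the transition and the upper end of the hysteresis loop lie outside linear response and were not treated.

\section*{Appendix A}

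Here and in Appendix B, $1/q\le\mu\le1$ and $\beta\le3/2$, and all constants depend only on $q$. Note that $1\le K\varepsilon\le2q$.

For an odd set $A$, let $v$ be its lowest common ancestor, a node being counted as its own ancestor. Let $E$ be the unique finite set of links with $\partial E=A\oplus\{v\}$. The number $\ell=|E|$ is called the order of $A$, and it vanishes only if $|A|=1$. Define the weight
\begin{equation}
w(A)=\psi(v)\rho^{\ell},
\end{equation}
where $\rho<1$ is a constant chosen below and $K$ is so large that $\varepsilon\le\rho/2$. Using a higher common ancestor in place of $v$ multiplies this expression by a power of $\rho/\varepsilon$, so it gives an upper bound on $w(A)$.

Let $e_0$ be the link from $v$ to its parent, and let a move $(i,S)$ lead to $A'$. If $e_0\notin S$, then $v$ is a common ancestor of $A'$, and $w(A')\le\psi(v)\rho^{|E\oplus S|}$. If $e_0\in S$, the parent of $v$ can be used, and $w(A')\le\varepsilon^{-1}\psi(v)\rho^{|E\oplus(S\setminus e_0)|}$. Let $|T|$ denote $T$ with all coefficients replaced by their moduli. Since $z\pi_{n+1}/\varepsilon\le\beta\pi_n$,
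\begin{equation}
\frac{(|T|w)(A)}{w(A)}\le\beta+(z+\beta)\sum_{i\in A}\ \sum_{\emptyset\ne S\text{ at }i}\pi_{|S|}\,\rho^{|E\oplus S|-|E|}.
\end{equation}
Let $k_i$ be the degree of $i$ in $E$. In the inner sum, the sets disjoint from $E$ contribute at most $(1+\rho)^q-1$. The other sets contribute at most $k_i\,q2^q\rho^{-q}/K$, because $\sum_{S\ni e}\pi_{|S|}=q2^{q-1}/K$.

In a finite forest, the sum of $k_i-2$ over the non-isolated nodes is not positive, and nodes of even degree give nonnegative terms. Hence $\sum_{i\in\partial E}k_i\le2|\partial E|$. Also, $k_v$ is at most the number of leaves, so $k_v\le|\partial E|\le2|A|$. Thus $\sum_{i\in A}k_i\le6|A|$, and
\begin{equation}
|T|w\le(\beta+\theta|A|)\,w,\qquad
\theta=\frac52\left[(1+\rho)^q-1+\frac{6q2^q}{\rho^qK}\right].
\label{key}
\end{equation}
Choose $\rho$ and then $K_0$ so that $\theta\le1/[10(q+2)]$. For $|A|\ge3$, Eq.~(\ref{key}) gives $|T|w\le\frac23|A|w$. Therefore $PT$ has norm at most $2/3$ with respect to $\|M\|=\sup_A|M(A)|/w(A)$, and the series (\ref{Phi}) converges.

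Next, regard Eq.~(\ref{hier}) for $|A|\ge3$ as a linear system driven by $g(t)$, with zero initial data. Its solution is unique among functions bounded by a multiple of $|A|\psi(v)$ on finite time intervals. Indeed, a move increases $|A|$ by at most $q$ and $\psi(v)$ by at most a factor $1/\varepsilon$, and the moduli of the coefficients sum to at most $2^q|A|$. After $n$ iterations of the integral form of Eq.~(\ref{hier}), the difference of two solutions is thus bounded by a multiple of
\[
\frac{(2^qt/\varepsilon)^n}{n!}\prod_{j=0}^n(|A|+jq).
\]
This tends to zero for $t<\varepsilon/(q2^q)$, and the argument can be repeated on successive intervals. The true $M_t$ belongs to this class: reversing an initial spin reverses a product only if it reverses one of the factors, so $|M_t(A)|\le g(t)\sum_{i\in A}\psi(i)$.

Hence $M_t$ equals the solution constructed by iteration. Since $-|A|w+|T|w\le-w$ for $|A|\ge3$, the propagator of this system has norm at most $e^{-t}$. The driving term vanishes for $|A|>q+2$, so its norm is at most $(q+2)g$. The moves from a single node $i$ to larger sets contribute at most $\theta\psi(i)$ to $|T|w$. Eliminating the larger sets therefore gives
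\begin{equation}
\frac{dg}{dt}=a_0g+\int_0^t\Sigma(t-t')g(t')\,dt',\qquad |\Sigma(t)|\le\frac{e^{-t}}{10},\qquad
a_0+\int_0^\infty\Sigma(t)\,dt=\Phi,
\end{equation}
with a constant $a_0$ and $g(0)=1$.

The Laplace transform of $g$ is $1/[s-\Phi-\hat\Sigma(s)+\hat\Sigma(0)]$, and $|\hat\Sigma(s)-\hat\Sigma(0)|\le\frac25|s|$ for ${\rm Re}\,s\ge-1/2$. If $\Phi<0$, every zero of the denominator in this half-plane has ${\rm Re}\,s\le5\Phi/7$. Then $g$ decays exponentially, by the Paley--Wiener theorem for Volterra equations. If $\Phi>0$, the denominator has a positive real zero, so $g$ is unbounded. This proves the statement of Sec.~\ref{sec:exact}.

\section*{Appendix B}

Represent $A$ by the diagram $\Gamma$ made of $E$ and the infinite ray from $v$ through its ancestors. The nodes of $A$ are exactly those with odd degree $n_i$ in $\Gamma$, and a move replaces $\Gamma$ by $\Gamma\oplus S$. A move has type $(a,b)$ if it removes $a$ links and adds $b$ links. Consider the trial function
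\[
M(A)=\psi(v)\,\varepsilon^\ell\,[1+\delta(A)],
\]
where $\delta$ is bounded and vanishes on single nodes. A move multiplies $\psi(v)\varepsilon^\ell$ by $\varepsilon^{b-a}$. Hence $|A|M-TM=\psi(v)\varepsilon^\ell R$, with the residual
\begin{equation}
R(A)=\sum_{i\in A}D_{n_i}+|A|\delta(A)+\sum_{\text{moves}}z(-1)^{a+b}\pi_{a+b}\,\varepsilon^{b-a}\,\delta(A').
\label{res}
\end{equation}
Since $|A|\le2\ell+1$ and $n_i\le\ell+1$, there is the bound $R=O((\ell+1)^{q+1})$.

Suppose that $R=O(\varepsilon^{4-\ell})$ for $\ell=1,2,3$. Then $\|M-\psi-PTM\|=O(\varepsilon^4)$, and the contraction property gives $\|M-M^*\|=O(\varepsilon^4)$. Therefore
\begin{equation}
\Phi=-R(\{i\})+O(\varepsilon^4).
\label{lax}
\end{equation}
The same argument with $\delta=0$, for which $R=3D_1$ at $\ell=1$, gives
\begin{equation}
\Phi=-D_1+O(\varepsilon|D_1|+\varepsilon^2),\qquad D_1=1-\beta+O(\varepsilon).
\label{rough}
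\end{equation}
In particular, $\Phi>0$ at $\beta=3/2$. Parameters with $\beta>3/2$ can be brought to $\beta=3/2$ by lowering $\mu$ within $[1/q,1]$, so they are unstable by (i.) of Sec.~\ref{sec:gauge}.

Equation (\ref{rough}) fixes the sign of $\Phi$ unless $D_1=O(\varepsilon^2)$, which is assumed from now on. Then $\beta$ and $zq\mu$ equal $1+O(\varepsilon)$. Put $\zeta=z\binom q2$. At a node of bounded degree in $\Gamma$, the coefficients in Eq.~(\ref{res}), summed over the choices of the added links, are
\begin{equation}
\begin{array}{c|cccccc}
(a,b)&(1,0)&(0,1)&(1,1)&(0,2)&(0,3)&(1,3)\\ \hline
\text{sum}&-1&-\varepsilon/\mu&(q-1)\varepsilon&\zeta\varepsilon^2&-z\binom q3\varepsilon^3&\binom{q-1}3\varepsilon^3
\end{array}
\label{table}
\end{equation}
up to factors $1+O(\varepsilon)$. In general, moves adding $b$ links have total coefficient $O(\varepsilon^b)$, and prescribing one of the added links costs another factor $O(\varepsilon)$.

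A nonzero $\delta$ is assigned to six classes of diagrams:
\begin{itemize}
\item[$\delta_1$:] the ray and one detached link ($\ell=1$);
\item[$\delta_2$:] a fork, i.e., the ray continued by two links at $v$ ($\ell=2$);
\item[$\delta_3$:] the ray continued by three links at $v$ ($\ell=3$);
\item[$\delta_4$:] a fork with prongs of lengths one and two ($\ell=3$);
\item[$\delta_5$:] a fork and one detached link ($\ell=3$);
\item[$\delta_6$:] the ray and a detached star of three links ($\ell=3$).
\end{itemize}
The detached parts may lie anywhere below $v$, and $\delta_1$ will be $O(\varepsilon^2)$.

Every other diagram with $1\le\ell\le3$ is a union of disjoint paths and has $\ell\ge2$. A move creates a branching node in a union of paths only by adding at least two links, or by adding a link that ends on the diagram. Such moves have total coefficient $O(\varepsilon^2)$. Hence $R=O(\varepsilon^2)$ for these diagrams, as required.

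For the six classes, Eqs.~(\ref{res}) and (\ref{table}) give the conditions
\begin{align}
3D_1+3\delta_1-\delta_1+\zeta\varepsilon^2(\delta_5+2\delta_6)&=O(\varepsilon^3),\label{e1}\\
D_3+3\delta_2-\frac\varepsilon\mu(\delta_3+2\delta_4)+(q-1)\varepsilon(2\delta_2+\delta_6)&=O(\varepsilon^2),\label{e2}\\
3\delta_3-3\delta_2=O(\varepsilon),\qquad D_3+3\delta_4-\delta_2&=O(\varepsilon),\label{e34}\\
D_3+5\delta_5-2\delta_2=O(\varepsilon),\qquad D_3+5\delta_6-\delta_6&=O(\varepsilon).\label{e56}
\end{align}
In Eq.~(\ref{e1}), the ray retreats by one link ($\delta_1$), the ray forks ($\delta_5$), or either end of the detached link forks ($\delta_6$). In Eq.~(\ref{e2}), $v$ gains a link ($\delta_3$), either prong grows ($\delta_4$), or $v$ exchanges a prong ($\delta_2$) or the link $e_0$ ($\delta_6$) for a new link. In Eqs.~(\ref{e34}) and (\ref{e56}) only removals matter. A fork is recovered in three, one and two ways from classes 3, 4 and 5, respectively, and in class 6 the ray can retreat. All other moves lead to unions of paths or have negligible coefficients.

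These conditions are satisfied by
\begin{gather}
\delta_3=\delta_5=-\frac{D_3}3,\qquad \delta_4=-\frac{4D_3}9,\qquad \delta_6=-\frac{D_3}4,\qquad
\delta_1=-\frac32D_1+\frac5{12}\zeta\varepsilon^2D_3,\nonumber\\
\delta_2=-\frac{D_3}3\left[1+\varepsilon\left(\frac{11}{9\mu}-\frac{11(q-1)}{12}\right)\right].
\label{sol}
\end{gather}
For a single node, the moves of type $(0,2)$ sum exactly to $\zeta\varepsilon^2(1-2/K)$, and Eq.~(\ref{lax}) becomes
\begin{equation}
-\Phi=D_1+(q-1)\varepsilon\delta_1+\zeta\varepsilon^2\Big(1-\frac2K\Big)\delta_2
-z\binom q3\varepsilon^3\delta_3+\binom{q-1}3\varepsilon^3\delta_6+O(\varepsilon^4).
\label{e0}
\end{equation}
In the terms of order $\varepsilon^3$, one may put $1/K=\mu\varepsilon$ and $\zeta=(q-1)/(2\mu)$. Inserting Eq.~(\ref{sol}) then gives
\begin{equation}
-\Phi=\Big[1-\frac32(q-1)\varepsilon\Big]\Big[D_1-\frac\zeta3D_3\,\varepsilon^2(1+\kappa\varepsilon)\Big]+O(\varepsilon^4),
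\end{equation}
where
\[
\kappa=\frac{11}{9\mu}-\frac{11(q-1)}{12}-2\mu+\frac{q-1}4-\frac{q-2}3+\frac{\mu(q-2)(q-3)}4 .
\]
This equals Eq.~(\ref{kappa}). Finally, $D_1=z(X-X_1)$ and $D_3=(X_1-X_3)/(1+X_1)+O(\varepsilon^2)$, which proves Eq.~(\ref{main}).

\section*{Appendix C}

Consider the PM solution of the AMEs with $\lambda=O(1/K)$. To leading order, Eqs.~(\ref{PMsc}) and (\ref{det}) give $\lambda\simeq zq/K$ and $\lambda\simeq\varepsilon$. Averages containing $\varphi$ can thus be expanded as in Eqs.~(\ref{res}) and (\ref{table}), with moves at the central node only and with $\lambda$ in place of $\varepsilon$.

The remainders are controlled as before. By the estimate of the inner sum in Appendix A, the moves from a set of $j$ links have total weighted modulus $O(\rho+j\rho^{-q}/K)$. Hence Eq.~(\ref{PM}) is uniformly diagonally dominant with the weights $\rho^j$. The same holds for Eq.~(\ref{lin}) with $j=|I\setminus\{1\}|$, if the weight is $\rho^j$ for $1\in I$ and $2\lambda\rho^j$ for $1\notin I$. It therefore suffices to solve the equation with index $j\le3$ to relative accuracy $O(\lambda^{4-j})$.

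Put $c_j=\lambda^j(1+d_j)$. Equations (\ref{PM}) and (\ref{PMsc}) give $d_1=d_2=0$ and
\begin{equation}
W=2\Big(1-\frac\lambda\mu\Big)+O(\lambda^2),\qquad d_3=-\frac{D_3}4+O(\lambda),\qquad
D_1(\lambda)=\frac\zeta4D_3\lambda^2+O(\lambda^3).
\label{PMexp}
\end{equation}
Take the source $h=(1-\lambda^2,0)$ on link $1$. The right-hand side of Eq.~(\ref{lin}) is then $W(c_j-\lambda c_{j+1})$ if $1\in I$, and zero otherwise. Write $u_I=\lambda^j(1+y_j)$ for $1\in I$ and $u_I=\lambda^{j+1}(1+x_j)$ for $1\notin I$.

The equations with $1\in I$ and $j=0,1,2,3$ are
\begin{gather*}
y_0=\lambda^2x_0,\qquad D_1(\lambda)+3y_1+\zeta\lambda^2y_3=O(\lambda^3),\\
y_2=O(\lambda^2),\qquad D_3+5y_3=d_3+O(\lambda).
\end{gather*}
Hence $y_3=-D_3/4+O(\lambda)$ and $y_1=O(\lambda^3)$. The equations with $1\notin I$ give $x_1=x_0$, $x_3=x_2$ and
\begin{gather}
D_3+3x_2-\frac\lambda\mu(x_3+2x_2)+(q-1)\lambda(2x_2+y_3)=O(\lambda^2),\label{a2}\\
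D_1(\lambda)+\Big(1-\frac\lambda\mu\Big)x_0+\zeta\lambda^2\Big(1-\frac2K\Big)x_2
-z\binom q3\lambda^3x_3+\binom{q-1}3\lambda^3y_3=O(\lambda^4).\label{a0}
\end{gather}
In particular, $x_0=\zeta D_3\lambda^2/12+O(\lambda^3)$.

Equation (\ref{out}) now gives $\mathsf V_{11}=(K-1)\lambda(1+x_0)$, $\mathsf U_{11}=\lambda x_0+O(\lambda^4)$ and $\mathsf U_{21},\mathsf V_{21}=O(\lambda)$. The source produced by the second component of $h$ is proportional to $c_{j+1}-\lambda c_j$, which has norm $O(\lambda^3)$. The second columns of $\mathsf U$ and $\mathsf V$ are thus $O(\lambda^3)$. Equation (\ref{det}) reduces to $\mathsf V_{11}(\mu+\mathsf U_{11})=1+O(\lambda^4)$, that is,
\[
\varepsilon=\lambda\left[1+x_0(1+\lambda/\mu)+O(\lambda^4)\right].
\]
Equations (\ref{Dn}) and (\ref{X1}), with $D_1=O(\lambda^2)$, give $\lambda\,dD_1/d\lambda=1-2\lambda/\mu+(q-1)\lambda+O(\lambda^2)$. Therefore
\[
D_1(\lambda)+(1-\lambda/\mu)\,x_0=D_1(\varepsilon)-(q-1)\varepsilon x_0+O(\varepsilon^4).
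\]
On the exact critical line, Eq.~(\ref{sol}) gives $\delta_1=-\zeta D_3\varepsilon^2/12+O(\varepsilon^3)=-x_0+O(\varepsilon^3)$. Hence Eq.~(\ref{a0}) is the condition $\Phi=0$ of Eq.~(\ref{e0}), with $x_2$, $x_3$, $y_3$ in place of $\delta_2$, $\delta_3$, $\delta_6$.

The only difference lies in Eq.~(\ref{a2}). It contains $x_2\simeq-D_3/3$ where Eq.~(\ref{e2}) contains $\delta_4=-4D_3/9$. This replaces $11/(9\mu)$ by $1/\mu$ in $\kappa$ and yields Eq.~(\ref{errAME}).

\end{document}
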